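\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\arXiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}

\title[The Fermi golden rule for quantum graphs]
{A short proof of the Fermi golden rule for quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Zworski found the rate at which a simple embedded eigenvalue of a
quantum graph leaves the real axis when the edge lengths are varied. We give a
short, self-contained proof of their theorem, based on one symmetric bilinear
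form and the implicit function theorem. It needs neither perturbation theory
for the resolvent nor a formula for the spectral measure.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{intr}

A quantum graph with infinite leads can have eigenfunctions supported in its
compact part, with eigenvalues embedded in the continuous spectrum. For
background on quantum graphs see Berkolaiko--Kuchment \cite{BK}.

A small change of the edge lengths usually turns such an eigenvalue into a
resonance, as was studied by Exner--Lipovsk\'y \cite{EL1} and by
Gnutzmann--Schanz--Smilansky \cite{GSS}. The leading term of its imaginary part
is given by the Fermi golden rule of Lee--Zworski \cite[Theorem 1]{LZ}. The
purpose of this note is to prove that theorem by a simpler argument.

We follow the notation of \cite{LZ}. The graph has finitely many vertices,
leads $e_k\simeq[0,\infty)$, $1\le k\le K$, and finite edges
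$e_m\simeq[0,\ell_m]$, $K<m\le K+M$, none of which is a loop. The lead $e_k$ is
attached at the vertex $v_k$, and the $v_k$ need not be distinct. The operator
$P$ acts in $L^2$ of the graph as $-\partial_x^2$ on each edge. Its domain
consists of the functions $w=(w_m)$ which are in $H^2$ on each edge, are
continuous at the vertices, and satisfy the Kirchhoff condition
\[
\sum_{e_m\ni v}\partial_\nu w_m(v)=0\quad\text{at every vertex }v .
\]
Here $\partial_\nu w_m(0)=-w_m'(0)$ and
$\partial_\nu w_m(\ell_m)=w_m'(\ell_m)$. If $H^2$ is replaced by
$H^2_{\rm loc}$ on the leads, we write $w\in\mathcal D_{\rm loc}(P)$.

Two definitions enter the statement; see \cite[\S1]{LZ} and
\cite[Chapter 4]{DZ}. The set of \emph{resonances}, $\Res(P)$, is the set of
poles of the meromorphic continuation of
$(P-\mu^2)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$ from $\Im\mu>0$ to $\CC$. The
\emph{generalized eigenfunctions} $e^k(\mu)\in\mathcal D_{\rm loc}(P)$,
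$1\le k\le K$, are the solutions of
\begin{equation}
\label{eq:ek}
(P-\mu^2)e^k(\mu)=0,\qquad
e^k_j(\mu,x)=\delta_{jk}e^{-i\mu x}+s_{jk}(\mu)e^{i\mu x},\quad 1\le j\le K .
\end{equation}
For $\mu\in\RR\setminus\{0\}$ these conditions determine $e^k(\mu)$ unless
$\mu^2$ is an eigenvalue. At such points $e^k(\mu)$ is defined by holomorphic
continuation in $\mu$.

Now let $P(t)$ be the operator for the lengths
\[
\ell_m(t)=e^{-a_m(t)}\ell_m,\qquad a_m(0)=0,\qquad K<m\le K+M,
\]
where the $a_m$ are smooth and real valued. A dot denotes the $t$-derivative at
$t=0$, and $\dot a$ is the function equal to $\dot a_m$ on each finite edge and
to $0$ on the leads.

\begin{theo}[Lee--Zworski]
\label{t:1}
Let $\lambda\in\RR\setminus\{0\}$, let $\lambda^2$ be a simple eigenvalue of
$P=P(0)$ with normalized eigenfunction $u$, and put $e^k=e^k(\lambda)$. There
are $t_0>0$ and a smooth function $\lambda(t)$, $|t|\le t_0$, with
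$\lambda(0)=\lambda$, $\lambda(t)\in\Res(P(t))$ and
\begin{equation}
\label{eq:FGR}
\Im\ddot\lambda=-\sum_{k=1}^K|F_k|^2 ,
\end{equation}
where
\begin{equation}
\label{eq:Fk}
F_k:=\lambda\langle\dot a u,e^k\rangle
+\frac1{4\lambda}\sum_v\sum_{e_m\ni v}\dot a_m
\Big(3\,\partial_\nu u_m(v)\,\overline{e^k(v)}
-u(v)\,\partial_\nu\overline{e^k_m}(v)\Big).
\end{equation}
\end{theo}

The proof in \cite{LZ} rescales the edges unitarily, so the vertex conditions
depend on $t$. Smoothness of $\lambda(t)$ is derived from a parametrix for the
resolvent and from general results of black box scattering. The derivative of
the resonant state is then expressed through the resolvent at the embedded
eigenvalue and an extension of its boundary data. Finally, a quadratic
expression in that derivative is expanded using the formula for the spectral
measure, and its terms are reassembled into \eqref{eq:FGR}.

Two choices make these steps unnecessary. First, we rescale the edges without
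the unitary factor and work with the weak form of the equation. The function
space is then fixed, and the implicit function theorem applies directly.
Second, we use a bilinear form in place of a sesquilinear one. It is symmetric
in spite of the outgoing condition, and testing it against $e^k$ shows in one
line that the resonant state has amplitude $-it\overline{F_k}+\mathcal O(t^2)$
on the $k$th lead (for real $u$). Conservation of flux then gives
\eqref{eq:FGR}. The form is introduced in \S\ref{form}, and the theorem is
proved in \S\ref{proof}, which ends with two examples.

The individual ideas have precedents. The flux identity \eqref{eq:flux} is used
in \cite{LZ} and by Colin de Verdi\`ere--Truc \cite[\S2]{CT}. Computing a
resonance width from the radiation of the first order correction, and finding
that radiation by pairing with scattering solutions, is a known scheme in
photonics. It is carried out by power series expansions in Yuan--Lu \cite{YL}
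and Zhang--Lu \cite{ZL}, and these are the works closest to our computation; for
acoustic waveguides see Aslanyan--Parnovski--Vassiliev \cite{APV}. Weak
formulations with outgoing boundary terms are standard in diffraction theory
\cite{BS}, and so is the use of the implicit function theorem at a simple
eigenvalue \cite{CR}. Lu--Zhou \cite{LuZ} combine the two to study embedded
eigenvalues of periodic structures. Colin de Verdi\`ere \cite[Appendix A]{CdV}
differentiates the Dirichlet form on a fixed compact graph to obtain
Friedlander's formula \cite{Fr} for the variation of an eigenvalue.

\medskip\noindent
{\bf Remarks.} 1. Exner--Lipovsk\'y \cite{EL2} obtain $\ddot\lambda$ for general
vertex couplings by differentiating the secular equation twice. Their answer is
in terms of sums over pseudo-orbits, and they do not derive
\eqref{eq:FGR}--\eqref{eq:Fk} from it.

\noindent
2. The other results of \cite{LZ}, on surfaces with cusps and on resonances near
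quasimodes, are neither used nor reproved here.

\section{A bilinear form on the compact part of the graph}
\label{form}

From now on $\sum_m$ runs over the finite edges and $\sum_k$ over the leads. Let
$\Gamma$ be the union of the vertices and the finite edges, with the unperturbed
lengths $\ell_m$. Let $H$ be the Hilbert space of continuous functions on
$\Gamma$ which are in $H^1$ on each edge, with
$\|f\|_H^2=\sum_m\|f_m\|_{H^1}^2+\sum_v|f(v)|^2$, and let $H'$ be its dual. A
function $w$ on the graph with lengths $\ell_m(t)$ defines a function on
$\Gamma$, namely $w_m(e^{-a_m(t)}x)$, $0\le x\le\ell_m$, which we also call $w$.

For $f,g\in H$ and $\mu\in\CC$ put
\begin{equation}
\label{eq:q}
\begin{split}
(f,g)_t&:=\sum_m e^{-a_m(t)}\int_0^{\ell_m}f_mg_m\,dx ,\\
q_{t,\mu}(f,g)&:=\sum_m e^{a_m(t)}\int_0^{\ell_m}f_m'g_m'\,dx
-\mu^2(f,g)_t-i\mu\sum_k f(v_k)g(v_k).
\end{split}
\end{equation}
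There are no complex conjugates, so both forms are \emph{symmetric}. The
exponentials come from the change of variables: the two sums over $m$ are
$\int fg$ and $\int f'g'$ over the edges of lengths $\ell_m(t)$.

Suppose that $w\in\mathcal D_{\rm loc}(P(t))$ and that
$w_k=\alpha_ke^{-i\mu x}+\beta_ke^{i\mu x}$ on each lead. Then
\begin{equation}
\label{eq:green}
q_{t,\mu}(w,g)=\big((P(t)-\mu^2)w,g\big)_t-2i\mu\sum_k\alpha_k\,g(v_k),
\qquad g\in H .
\end{equation}
To see this, integrate $w'g'$ by parts on the finite edges. By the Kirchhoff
condition the boundary terms add up to $\sum_k w_k'(0)g(v_k)$, and
$w_k'(0)=i\mu\,w(v_k)-2i\mu\alpha_k$.

\begin{lemm}
\label{l:1}
Suppose that $f\in H$, $\Re\mu\ne0$ and $q_{t,\mu}(f,\bullet)=0$. Then
\begin{equation}
\label{eq:flux}
2\Im\mu\,(f,\bar f)_t=-\sum_k|f(v_k)|^2 .
\end{equation}
Moreover,
\begin{enumerate}
\item[(a)] if $\mu$ is real, then $f$, extended by zero to the leads, lies in
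$\ker(P(t)-\mu^2)$;
\item[(b)] if $(f,\bar f)_t\neq0$, then $\mu\in\Res(P(t))$.
\end{enumerate}
\end{lemm}

\begin{proof}
Dividing $\Im q_{t,\mu}(f,\bar f)=0$ by $\Re\mu$ gives \eqref{eq:flux}.

(a) By \eqref{eq:flux} all $f(v_k)$ vanish, so the extension is continuous and
$\int f'g'=\mu^2\int fg$ on the graph with lengths $\ell_m(t)$, for all
$g\in H$. Taking $g$ supported inside an edge gives $-f''=\mu^2f$. Since the
values of $g$ at the vertices are arbitrary, integration by parts then gives the
Kirchhoff condition.

(b) Extend $\bar f$ by zero to the leads and put
$w(\zeta):=(P(t)-\zeta^2)^{-1}\bar f$ for $\Im\zeta>0$. Being square integrable,
$w(\zeta)$ is a multiple of $e^{i\zeta x}$ on each lead, and \eqref{eq:green}
gives $q_{t,\zeta}(w(\zeta),f)=(\bar f,f)_t$. Subtracting
$q_{t,\mu}(w(\zeta),f)=0$, we obtain
\[
(\bar f,f)_t=(\mu-\zeta)\Big((\mu+\zeta)\,(w(\zeta),f)_t
+i\sum_k w(\zeta,v_k)f(v_k)\Big).
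\]
Since $w(\zeta,v_k)=\int_0^1e^{-i\zeta x}w_k(\zeta,x)\,dx$, the large bracket
continues holomorphically to $\CC\setminus\Res(P(t))$. The left hand side is a
nonzero constant, so the bracket is singular at $\zeta=\mu$.
\end{proof}

\section{Proof of Theorem \ref{t:1}}
\label{proof}

The eigenvalue is simple and $P$ commutes with complex conjugation. Hence, after
multiplying $u$ by a constant of modulus one, which does not change $|F_k|$, we
can assume that $u$ is real. It vanishes on the leads, because no nonzero
combination of $e^{\pm i\lambda x}$ is square integrable. Writing
$(f,g):=(f,g)_0$ and using \eqref{eq:green}, we have
\begin{equation}
\label{eq:u}
u(v_k)=0,\qquad (u,u)=1,\qquad
q_{0,\mu}(u,\bullet)=(\lambda^2-\mu^2)(u,\bullet),\quad\mu\in\CC .
\end{equation}

\medskip\noindent
{\bf Step 1. The curve of resonances.} We look for a resonant state $u+f$ with
resonance $\lambda+(f,u)$. That is, we want to solve
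\[
\Phi(t,f):=q_{t,\,\lambda+(f,u)}(u+f,\bullet)=0 .
\]
The map $\Phi$ takes values in $H'$, and it is a polynomial in $f\in H$ with
coefficients smooth in $t$. By \eqref{eq:u}, $\Phi(0,0)=0$ and
$\partial_f\Phi(0,0)$ is the operator $f\mapsto b(f,\bullet)$, where
\[
b(f,g):=q_{0,\lambda}(f,g)-2\lambda\,(f,u)(g,u).
\]

This operator is invertible. Indeed, it differs from the isomorphism
$f\mapsto\langle\bullet,\bar f\rangle_H$ by terms of finite rank and by a
multiple of $f\mapsto(f,\bullet)$, which is compact since
$H\hookrightarrow L^2(\Gamma)$ is. By the Fredholm alternative it is enough to
check injectivity. If $b(f,\bullet)=0$, then $0=b(f,u)=-2\lambda(f,u)$ by
\eqref{eq:u}, and so $q_{0,\lambda}(f,\bullet)=0$. By Lemma \ref{l:1}(a) and
simplicity, $f$ is a multiple of $u$. As $(f,u)=0$, we get $f=0$.

The implicit function theorem now gives a smooth curve $f(t)\in H$ with $f(0)=0$
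and $\Phi(t,f(t))=0$. Put
\[
u(t):=u+f(t),\qquad\lambda(t):=\lambda+(f(t),u).
\]
Since $(u(t),\overline{u(t)})_t=1+\mathcal O(t)$, Lemma \ref{l:1}(b) shows that
$\lambda(t)\in\Res(P(t))$ for small $t$. Differentiating $\Phi(t,f(t))=0$ at
$t=0$ and using \eqref{eq:q}, we find
\begin{equation}
\label{eq:dot}
b(\dot u,g)=-\sum_m\dot a_m\int_0^{\ell_m}\big(u_m'g_m'+\lambda^2u_mg_m\big)\,dx,
\qquad g\in H .
\end{equation}

\medskip\noindent
{\bf Step 2. The amplitudes on the leads.} For real $\mu$ near $\lambda$,
\eqref{eq:ek} and \eqref{eq:green} give
$q_{0,\mu}(e^k(\mu),g)=-2i\mu\,g(v_k)$. Taking $g=u$ and using \eqref{eq:u}, we
get $(\lambda^2-\mu^2)(e^k(\mu),u)=0$. Thus $(e^k,u)=0$ by continuity, and
\[
b(e^k,g)=-2i\lambda\,g(v_k),\qquad g\in H .
\]
As $b$ is symmetric, $-2i\lambda\,\dot u(v_k)=b(\dot u,e^k)$, and
\eqref{eq:dot} yields
\begin{equation}
\label{eq:G}
\dot u(v_k)=-i\,\overline{G_k},\qquad
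G_k:=\frac1{2\lambda}\sum_m\dot a_m\int_0^{\ell_m}
\Big(u_m'\,\overline{(e^k_m)'}+\lambda^2u_m\,\overline{e^k_m}\Big)\,dx .
\end{equation}
Since $u(v_k)=0$, the flux identity \eqref{eq:flux} for $u(t)$ reads
\[
2\Im\lambda(t)=-\frac{\sum_k|u(t,v_k)|^2}{(u(t),\overline{u(t)})_t}
=-t^2\sum_k|G_k|^2+\mathcal O(t^3).
\]
Therefore $\Im\ddot\lambda=-\sum_k|G_k|^2$.

\medskip\noindent
{\bf Step 3. $G_k=F_k$.} Fix a finite edge $e_m$ and put $y=\overline{e^k_m}$.
Both $u_m$ and $y$ solve $-y''=\lambda^2y$, so
$(u_m'y)'=u_m'y'-\lambda^2u_my=(u_my')'$. Integrating,
\begin{equation}
\label{eq:edge}
\sum_{v\in e_m}\partial_\nu u_m(v)\,y(v)
=\int_0^{\ell_m}(u_m'y'-\lambda^2u_my)\,dx
=\sum_{v\in e_m}u(v)\,\partial_\nu y(v).
\end{equation}
Hence the coefficient of $\dot a_m$ in \eqref{eq:Fk} is
\[
\lambda\int_0^{\ell_m}u_my\,dx
+\frac{3-1}{4\lambda}\int_0^{\ell_m}(u_m'y'-\lambda^2u_my)\,dx
=\frac1{2\lambda}\int_0^{\ell_m}(u_m'y'+\lambda^2u_my)\,dx ,
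\]
which is its coefficient in $G_k$. This proves the theorem. \qed

\medskip\noindent
{\bf Remarks.} 1. The integrand in \eqref{eq:G} has derivative zero on each
edge, and $\dot a_m\ell_m=-\dot\ell_m$. So $F_k$ can be computed without
integration:
\begin{equation}
\label{eq:point}
F_k=-\frac1{2\lambda}\sum_m\dot\ell_m
\Big(u_m'\,\overline{(e^k_m)'}+\lambda^2u_m\,\overline{e^k_m}\Big)\Big|_{x=0}.
\end{equation}
Likewise, $g=u$ in \eqref{eq:dot} gives
$\dot\lambda=-\frac1{2\lambda}\sum_m\dot\ell_m
\big((u_m')^2+\lambda^2u_m^2\big)\big|_{x=0}$, as for compact graphs \cite{Fr}.

\noindent
2. The continuation of $e^k(\mu)$ to $\mu=\lambda$ is part of the definition of
$F_k$, but its existence also follows from Step 1. For complex $\mu$ near
$\lambda$ the equation
\[
q_{0,\mu}(h,g)-2\lambda(h,u)(g,u)=-2i\mu\,g(v_k),\qquad g\in H,
\]
is a small perturbation of the invertible one for $b$. It therefore has a unique
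solution $h\in H$, holomorphic in $\mu$. When $\mu$ is real and $\mu^2$ is not
an eigenvalue, the beginning of Step 2 shows that $h=e^k(\mu)|_\Gamma$.

\medskip\noindent
{\bf Example 1.} If $u$ vanishes at every vertex, then all three expressions in
\eqref{eq:edge} are zero, and $F_k=\lambda\langle\dot a u,e^k\rangle$. This
covers \cite[\S3, Example 1]{LZ}, where the graph is connected and
$\lambda\ell_m\in\pi\ZZ$ for all finite edges.

\medskip\noindent
{\bf Example 2.} Join $v_1$ to $v_2$ by two edges $e_3,e_4$ of length one, with
$x=0$ at $v_1$, and attach one lead at each vertex. For $\lambda=n\pi$,
$n\ge1$, the eigenvalue $\lambda^2$ is simple and
\[
u_3=-u_4=\sin\lambda x,\qquad
e^1_3=e^1_4=\cos\lambda x+\tfrac i2\sin\lambda x .
\]
(The multiple of $u$ in $e^1$ is fixed by $(e^1,u)=0$.) By \eqref{eq:point},
$F_1=\frac i4\lambda(\dot\ell_3-\dot\ell_4)$, and $|F_2|=|F_1|$ by symmetry.
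Thus
\[
\Im\ddot\lambda=-\tfrac18\lambda^2(\dot\ell_3-\dot\ell_4)^2 .
\]
This can be checked against the secular equation given in \cite{CT}, which near
$\lambda$ becomes $e^{2i\theta}+2e^{i\theta}\cos\delta=3$, with
$\theta=\frac12\mu(\ell_3+\ell_4)-n\pi$ and $\delta=\frac12\mu(\ell_3-\ell_4)$.
Its solution $\theta=-\frac i4\delta^2+\mathcal O(\delta^4)$ gives the same
value.

\end{document}
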